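\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\begin{document}
\title{Near-bipartite planar graphs without three lengths of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is near-bipartite if deleting some independent set leaves a forest. Fix a family of edge-disjoint triangles in a graph. We show that the graph is near-bipartite if every nonempty subgraph with $n$ vertices, $m$ edges and $t$ of these triangles satisfies $2m-t\le 3n-3$. The coefficient of $t$ is best possible. From a precoloring version of this theorem we deduce that a planar graph without $4$- and $5$-cycles is near-bipartite if no $6$-cycle has an edge in a triangle and every $7$-cycle has at most two such edges. In particular, planar graphs without $4$-, $5$-, $7$-cycles are near-bipartite, which strengthens the $3$-color theorem in [J. Combin. Theory Ser. B 93 (2005) 303--311]. We also prove that planar graphs without $3$-, $7$-, $8$-cycles are near-bipartite, answering a question of Lu, Rao, Wang and Wang.

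Keywords: Near-bipartite; IF-coloring; Planar graph; Potential method; Discharging
\end{abstract}

\section{Introduction}

Graphs are finite and simple. An \textbf{\textit{IF}-coloring} of $G$ is a map $V(G)\to\{I,F\}$ in which the $I$-vertices are independent and the $F$-vertices induce a forest. A graph with such a coloring is \textbf{near-bipartite}. Every near-bipartite graph is $3$-colorable, so it is natural to ask which $3$-color theorems for planar graphs hold in this stronger form.

For graphs with triangles, the central question is due to Erd\H{o}s: for which $k$ is every planar graph without cycles of length $4$ to $k$ $3$-colorable? Steinberg conjectured that $k=5$ suffices, and Cohen-Addad et al.\ \cite{CA} disproved this. Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} proved that $k=7$ suffices. Borodin, Glebov, Montassier and Raspaud \cite{BGMR} then showed that it is enough to forbid $5$-cycles, $7$-cycles and adjacent triangles. On the side of \textit{IF}-coloring, planar graphs are known to be near-bipartite if they have no $4$-, $6$-, $8$-cycles \cite{LY}, or no $4$-, $6$-, $9$-cycles \cite{KLJ}. The same conclusion for graphs without cycles of length $4$ to $7$ has been announced by Hao, Yang and Zhao \cite{HYZ}.

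For triangle-free graphs, Borodin and Glebov \cite{BG} proved that planar graphs of girth at least five are near-bipartite. It is conjectured that girth four suffices; see Kawarabayashi and Thomassen \cite{KT}. Lu, Rao, Wang and Wang \cite{LRWW} proved near-bipartiteness under restrictions on adjacent short cycles, and they asked whether planar graphs without $3$-, $7$-, $8$-cycles are near-bipartite. These graphs are $3$-choosable \cite{DLS}. Their $4$-faces may be adjacent, which is allowed neither in \cite{LRWW} nor in the later work \cite{HWWZZ}.

Our first result does not involve planarity. Fix a family of pairwise edge-disjoint triangles of $G$, and call them \textbf{marked}. For $X\subseteq V(G)$, let $e(X)$ and $t(X)$ be the numbers of edges and of marked triangles in $G[X]$. The \textbf{potential} of $X$ is
\[
\rho(X)=3|X|-2e(X)+t(X).
\]

\begin{theorem}\label{density}
Let $G$ be a graph with marked triangles, and let $S\subseteq V(G)$. Suppose that
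\begin{enumerate}[label=(\alph*)]
\item $\rho(Y)\ge3$ for every nonempty $Y\subseteq V(G)\setminus S$, and
\item $\rho(S\cup Y)\ge\rho(S)$ for every $Y\subseteq V(G)\setminus S$.
\end{enumerate}
Then every \textit{IF}-coloring of $G[S]$ extends to $G$. In particular, $G$ is near-bipartite if every nonempty vertex set has potential at least $3$.
\end{theorem}

The use of potentials in coloring goes back to Kostochka and Yancey \cite{KY}. The closest earlier work is by Cranston and Yancey \cite{CY}, who proved that, apart from finitely many excluded subgraphs, the condition $8|X|-5e(X)\ge-4$ forces near-bipartiteness. That condition bounds the average degree by about $16/5$. Theorem~\ref{density} allows average degree up to about $18/5$ when every edge lies in a marked triangle. Its proof offers three reductions at one triangle and shows by uncrossing that they cannot all fail. This pattern is borrowed from Laman's theorem on rigid graphs \cite{La}.

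Theorem~\ref{density} applies to planar graphs in which $7$-cycles may occur next to triangles. An edge is \textbf{triangular} if it lies in a triangle.

\begin{theorem}\label{planar}
Let $G$ be a planar graph without $4$- and $5$-cycles in which no $6$-cycle has a triangular edge. Then $G$ is near-bipartite in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item every $7$-cycle has at most two triangular edges;
\item every $7$-cycle has at most three triangular edges, and every $8$-cycle has at most six.
\end{enumerate}
\end{theorem}

A $6$-cycle with a triangular edge yields a $4$-, $5$- or $7$-cycle. Hence (i) gives the following strengthening of the results of \cite{BGRS} and \cite{HYZ}.

\begin{corollary}
Every planar graph without $4$-, $5$-, $7$-cycles is near-bipartite.
\end{corollary}

Our last result answers Problem 4 of \cite{LRWW}.

\begin{theorem}\label{378}
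Every planar graph without $3$-, $7$-, $8$-cycles is near-bipartite.
\end{theorem}

These theorems settle neither the case $k=6$ of Erd\H{o}s's question nor the conjecture for all triangle-free planar graphs. They are proved in Sections~\ref{s2}, \ref{s3} and \ref{s4}. Section~\ref{s5} discusses tightness and what remains open.

A $k$-vertex has degree $k$, and a $k^+$-vertex has degree at least $k$; faces are named likewise by their lengths. An \textbf{$F$-component} is a component of the subgraph induced by the $F$-vertices. We often use the following \textbf{greedy rule} for a vertex with at most two colored neighbors: color it $I$ if it has two $F$-neighbors, and $F$ otherwise. This keeps a partial \textit{IF}-coloring valid, and it never joins two $F$-components.

\section{Proof of Theorem \ref{density}}\label{s2}

We treat $S$ as if it were a single vertex. A nonempty vertex set is \textbf{admissible} if it contains $S$ or is disjoint from $S$. For an admissible set $X$, put
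\[
\sigma(X)=\begin{cases}\rho(X)-\rho(S)+3&\text{if }\emptyset\ne S\subseteq X,\\ \rho(X)&\text{otherwise.}\end{cases}
\]
Conditions (a) and (b) say that $\sigma(X)\ge3$ for every admissible $X$. Unions and nonempty intersections of admissible sets are admissible.

\begin{lemma}\label{three}
Assume (a) and (b). Let $A,B,C$ be pairwise intersecting admissible sets with $\sigma(A)+\sigma(B)+\sigma(C)\le14$. Then some admissible set $W$ with $\sigma(W)\le5$ contains every vertex lying in at least two of $A,B,C$.
\end{lemma}

\begin{proof}
Let $U=A\cup B\cup C$ and $N=A\cap B\cap C$, and let $M$ be the set of vertices lying in at least two of the sets. We show that $U$ or $M$ will do. In each inequality below, $S$ is contained in equally many sets on the two sides, so it suffices to check the inequality for $\rho$.

First, $\rho$ is submodular. Indeed,
\[
\rho(X)+\rho(Y)-\rho(X\cup Y)-\rho(X\cap Y)=2e^*-t^*,
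\]
where $e^*$ and $t^*$ count the edges and the marked triangles that lie in $X\cup Y$ but in neither $X$ nor $Y$. Every such triangle contains such an edge, so $t^*\le e^*$.

Suppose that $N\ne\emptyset$. Apply submodularity to $A,B$, then to $A\cup B,C$, and then to $A\cap B,(A\cup B)\cap C$. This gives $14\ge\sigma(U)+\sigma(M)+\sigma(N)$. Since $\sigma(N)\ge3$, one of $\sigma(U),\sigma(M)$ is at most $5$.

Suppose now that $N=\emptyset$. The three pairwise intersections $M_1,M_2,M_3$ partition $M$. Put $\Sigma=\sum_i\sigma(M_i)$, so $\Sigma\ge9$. Let $s$ be the number of marked triangles with one vertex in each $M_i$. Now let $e^*$ and $t^*$ count the edges and the marked triangles that lie in $U$ but in none of $A,B,C$. Then
\[
\sigma(A)+\sigma(B)+\sigma(C)=\sigma(U)+\Sigma+2e^*-t^*.
\]
A triangle counted by $t^*$ either contains an edge counted by $e^*$, or has one edge in each of $A,B,C$. In the second case it is counted by $s$. Thus $t^*\le e^*+s$, and $\sigma(U)\le14-\Sigma+s$. If $s=0$, then $\sigma(U)\le5$. Otherwise we use $\sigma(M)\le\Sigma-5s$ to obtain $\sigma(U)+\sigma(M)\le14-4s\le10$.
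\end{proof}

Suppose that Theorem~\ref{density} fails, and take a counterexample with $Y=V(G)\setminus S$ as small as possible. Then $Y\neq\emptyset$. By the greedy rule, every vertex of $Y$ has degree at least three.

\begin{lemma}
Some marked triangle contains two $3$-vertices of $Y$.
\end{lemma}

\begin{proof}
Suppose not. Let $b$ be the number of edges between $Y$ and $S$. Let $t_1$ count the marked triangles inside $Y$, and $t_2$ those meeting both $Y$ and $S$. Then $t_2\le b/2$. Each triangle counted by $t_1$ has at least two $4^+$-vertices. A vertex of degree $d\ge4$ lies in at most $\lfloor d/2\rfloor\le2(d-3)$ marked triangles, so $t_1\le\sum_{v\in Y}(d(v)-3)$. Hence
\[
\rho(V(G))-\rho(S)=-\sum_{v\in Y}(d(v)-3)-b+t_1+t_2\le-\frac b2 .
\]
By (b) we have $b=0$. The left side then equals $\rho(Y)$, which contradicts (a).
\end{proof}

Let $[pqr]$ be a marked triangle in which $p,q$ are $3$-vertices of $Y$. Let $x$ and $y$ be the third neighbors of $p$ and $q$, respectively; possibly $x=y$. No other marked triangle contains $p$ or $q$. Let $G_0=G-\{p,q\}$.

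We use the following observation. A single vertex of $Y$ has $\sigma=3$, and so does $S$ if it is nonempty. Enlarging a set by a vertex that has a neighbor in it raises $\sigma$ by at most one.

\begin{lemma}\label{edge}
Some admissible set $A$ of $G_0$ contains $x,y$ and has $\sigma(A)\le4$.
\end{lemma}

\begin{proof}
Suppose not. By the observation, $x$ and $y$ are distinct and nonadjacent, and they are not both in $S$. So $G_0+xy$ is simple, induces the same graph on $S$, and satisfies (a) and (b). By minimality, the precoloring extends to $G_0+xy$. We extend the resulting coloring of $G_0$ to $p$ and $q$.

Suppose first that one of $x,y$ has color $I$, say $x$. Then $y$ has color $F$. Color $p$ with $F$, and give $q$ the color different from that of $r$. The new $F$-vertices form a tree joined to the old ones by just one edge, so the coloring is valid.

Otherwise $x$ and $y$ have color $F$, and they lie in different $F$-components of $G_0$. If $r$ has color $I$, color both $p$ and $q$ with $F$. If $r$ has color $F$, we may assume by symmetry that $r$ is not in the $F$-component of $x$; color $p$ with $F$ and $q$ with $I$. In each case we obtain an \textit{IF}-coloring of $G$, a contradiction.
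\end{proof}

\begin{lemma}\label{ident}
Some admissible set $B$ of $G_0$ contains $r,x$ and has $\sigma(B)\le5$.
\end{lemma}

\begin{proof}
Suppose not. By the observation, $r$ and $x$ are not both in $S$, and in $G_0$ they are nonadjacent and have no common neighbor. Moreover, if one of them is in $S$, then the other has no neighbor in $S$. Identify $r$ and $x$ in $G_0$, placing the new vertex in $S$ if $r$ or $x$ was there. The resulting graph is simple and induces the same graph on $S$. Its marked triangles are still edge-disjoint.

An admissible set containing the new vertex comes from an admissible set of $G_0$ containing $r$ and $x$, and its value of $\sigma$ is smaller by three. Hence (a) and (b) hold, and the precoloring extends by minimality. This gives an \textit{IF}-coloring of $G_0$ in which $r$ and $x$ have the same color. If that color is $F$, then they lie in different $F$-components.

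If $r$ and $x$ have color $I$, color $p$ and $q$ with $F$. Otherwise give $p$ the color of $y$, and give $q$ the other color. In each case we obtain an \textit{IF}-coloring of $G$, a contradiction.
\end{proof}

By symmetry, some admissible set $C$ of $G_0$ contains $r,y$ and has $\sigma(C)\le5$. Lemma~\ref{three}, applied in $G_0$, gives an admissible set $W$ containing $r,x,y$ with $\sigma(W)\le5$. Adding $p$ and $q$ adds two vertices, five edges and one marked triangle. Therefore
\[
\sigma(W\cup\{p,q\})\le5+6-10+1=2.
\]
This contradiction proves Theorem~\ref{density}. \qed

\section{Proof of Theorem \ref{planar}}\label{s3}

Fix a plane embedding of $G$. As there are no $4$-cycles, the triangles are edge-disjoint, and we mark all of them. Call a vertex set $H$ \textbf{dense} if $G[H]$ is $2$-connected and $\rho(H)\le2$. A dense set has at least four vertices. If $G[X]$ has $c$ components, then
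\begin{equation}\label{blocks}
\rho(X)=3c+\sum_B(\rho(B)-3),
\end{equation}
where $B$ runs over the vertex sets of the blocks of $G[X]$. Hence every nonempty set of potential at most $2$ contains a dense set.

\begin{proof}[Proof of (ii)]
Suppose that $H$ is dense, and that $G[H]$ has $n$ vertices, $m$ edges and $t$ triangles. For a face $f$ of $G[H]$, let $\tau(f)$ be the number of its edges lying in triangles of $G[H]$. Then $3|f|-\tau(f)\ge18$, except on the at most $t$ triangular faces, where the value is $6$. Summing over the faces gives $6m-6t\ge18(2-n+m)-12t$. Thus $\rho(H)\ge6$, a contradiction. So there is no dense set, and Theorem~\ref{density} applies with $S=\emptyset$.
\end{proof}

For (i) we do not exclude dense sets. Instead we find a region of $G$ that contains none. Let $G$ be a counterexample to (i) with the fewest vertices. By the greedy rule, $\delta(G)\ge3$.

\begin{lemma}\label{inside}
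Let $W\subseteq V(G)$ contain a dense set. Choose a dense set $H\subseteq W$ with $\rho(H)$ minimum and, subject to this, with $|H|$ minimum. Then some bounded face of $G[H]$ contains a vertex of $G$.
\end{lemma}

\begin{proof}
Suppose not. Then every $2$-vertex of $G[H]$ lies on its outer face. No such vertex lies in a triangle of $G[H]$, since deleting it would preserve both $2$-connectivity and the potential.

Let $G[H]$ have $n$ vertices, $m$ edges and $t_3$ triangular faces. Let $k(v)$ be the number of its nontriangular faces at $v$. No two triangular faces share an edge, so $k(v)\ge2$. We have $\sum_vk(v)=2m-3t_3$, and Euler's formula gives
\begin{align*}
2\rho(H)&\ge(8n-6m+5t_3)+(2m-3t_3-2n)\\
&=16+\sum_{|f|\ne3}(|f|-8)+\sum_{v\in H}(k(v)-2).
\end{align*}
Regard the terms of the two sums as charges. Each vertex with $k(v)\ge3$ gives $\frac13$ to each nontriangular face at it, and retains a nonnegative charge. For each $2$-vertex, the outer face gives $\frac13$ to the other face at that vertex.

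Consider a bounded face $f$, and a vertex $v$ of $f$ at which neither edge of $f$ is triangular. Either $v$ is a $2$-vertex or $k(v)\ge3$, so $f$ receives $\frac13$ for $v$. A $6$-face has six such vertices, and a $7$-face has at least three. Thus every bounded face ends with nonnegative charge.

If the outer face is a triangle, it has no charge and gives nothing. Otherwise its length $\ell$ is at least $6$, and it ends with at least $\ell-8-\ell/3\ge-4$. Hence $2\rho(H)\ge12$, a contradiction.
\end{proof}

\begin{proof}[Proof of (i)]
If there is no dense set, apply Theorem~\ref{density} with $S=\emptyset$. Otherwise, consider the pairs $(H,U)$ with the following properties:
\begin{itemize}
\item $H$ is dense;
\item $U\neq\emptyset$ is the set of vertices of $G$ inside some bounded face of $G[H]$;
\item no dense set $H'$ with $H\subseteq H'\subseteq H\cup U$ has $\rho(H')<\rho(H)$.
\end{itemize}
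Lemma~\ref{inside} with $W=V(G)$ provides such a pair. Choose one with $|U|$ minimum.

For each $z\in H$, the set $W=U\cup\{z\}$ contains no dense set. Otherwise Lemma~\ref{inside} would give a dense set $H_1\subseteq W$ of minimum potential, and a bounded face of $G[H_1]$ containing a nonempty set $U_1$ of vertices. The graph $G[H_1]$ is drawn in the closed disc bounded by the face that contains $U$. So $U_1\subseteq U\setminus H_1$, and $(H_1,U_1)$ contradicts the choice of $(H,U)$.

Let $S=V(G)\setminus U$. Condition (a) of Theorem~\ref{density} holds because $U$ contains no dense set. To check (b), let $Y\subseteq U$. All neighbors of $U$ outside $U$ lie in $H$, so
\[
\rho(S\cup Y)-\rho(S)=\rho(H\cup Y)-\rho(H).
\]
The block of $G[H\cup Y]$ containing $H$ has potential at least $\rho(H)$. Every other block has at most one vertex in $H$, and hence has potential at least $3$. By \eqref{blocks}, $\rho(H\cup Y)\ge\rho(H)$, so (b) holds. By the minimality of $G$, the graph $G[S]$ has an \textit{IF}-coloring. It extends to $G$ by Theorem~\ref{density}, a contradiction.
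\end{proof}

\section{Proof of Theorem \ref{378}}\label{s4}

Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected and $\delta(G)\ge3$. Let $B$ be an end-block of $G$, and let $r$ be its cut-vertex, or any vertex if $B=G$. Embed $B$ with $r$ on the outer face.

If some $4$-cycle of $B$ has a vertex in its interior, choose such a cycle $C$ with the fewest interior vertices. Let $K$ be the part of $B$ drawn in the closed disc bounded by $C$, and let $X=V(C)$. Otherwise let $K=B$ and $X=\{r\}$. In both cases:
\begin{itemize}
\item $K$ is $2$-connected, and $X$ lies on its outer face $D$;
\item every vertex of $K-X$ has all its $G$-neighbors in $K$;
\item no $4$-cycle of $K$ is \textbf{separating}, that is, has vertices of $K$ on both sides.
\end{itemize}
From now on, faces and degrees refer to $K$. A \textbf{low} vertex is a $3$-vertex outside $X$, and every other vertex is \textbf{high}. A face is \textbf{large} if it is $D$ or a $9^+$-face. The terms $4$-face, $5$-face and $6$-face refer to inner faces only. Two inner faces never share two consecutive edges, because every $2$-vertex lies on $D$.

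\begin{lemma}\label{adjacent}
Two adjacent inner faces $f,g$ with $|f|+|g|\le10$ have exactly two common vertices. Consequently, a $4$-face is adjacent only to $4$-faces and large faces, and no two $5$-faces are adjacent.
\end{lemma}

\begin{proof}
Assume that $|f|\le|g|$. Let $uv$ be a common edge, and suppose that $w$ is a third common vertex.

Suppose first that $w$ is next to $u$ or $v$ on $f$, say to $v$. Then $vw$ is a chord of $g$. As there are no triangles, we have $g=[uvg_1g_2wg_4]$ and $f=[uvws]$. Here $s\neq g_4$, and the $4$-cycle $[uvwg_4]$ separates $s$ from $g_1$, a contradiction.

Otherwise $|f|=|g|=5$, and by symmetry $f=[uvawc]$ and $g=[uva'wc']$. The complement of the two closed faces consists of two discs, bounded by the $4$-cycles $[vawa']$ and $[ucwc']$. One of these discs, say the first, does not contain $D$. Then $a$ has a third neighbor inside that disc, and $[vawa']$ is separating, a contradiction.

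The last statement follows because there are no $7$- or $8$-cycles.
\end{proof}

A \textbf{cluster} is a maximal set of $4$-faces that is connected under adjacency.

\begin{lemma}\label{clusters}
Every cluster is a single face, a \textbf{domino} (two adjacent faces), or a \textbf{cap} (three faces around a low vertex).
\end{lemma}

\begin{proof}
Let $f=[abcd]$ be adjacent to the $4$-face $g=[abb'a']$. Then $a'c$ is not an edge, since otherwise $[abca']$ would separate $b'$ from $d$. Likewise, $b'd$ is not an edge.

Let $h$ be another $4$-face adjacent to $f$. By Lemma~\ref{adjacent}, each of $g,h$ has exactly two vertices outside $f$. These two pairs intersect, or else the boundary of $f\cup g\cup h$ is an $8$-cycle. Since there are no triangles and $a'c,b'd$ are not edges, the only possibility is that $g$ and $h$ contain consecutive edges of $f$, and also share a further edge at the common end of these edges. That end is a low vertex surrounded by $f,g,h$. In particular, $f$ does not have $4$-faces across two opposite edges, so it is adjacent to at most two $4$-faces. The lemma follows.
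\end{proof}

A vertex lying on one, two or three faces of a cluster is a \textbf{corner}, a \textbf{side vertex} or the \textbf{center} of that cluster, respectively. A cap is \textbf{full} if its three side vertices are low. Across every boundary edge of a cluster there is a large face.

The next lemma uses the familiar trick from the proof of Brooks' theorem; compare \cite{BL}.

\begin{lemma}\label{save}
There is no set $U=\{u_1,\dots,u_s\}\subseteq V(K)\setminus X$ with the following properties:
\begin{itemize}
\item all neighbors of $u_1$ lie in $U$;
\item $u_s$ is a $3$-vertex adjacent to $u_1$ and to a vertex $w\notin U$;
\item for $1<i<s$, at most two neighbors of $u_i$ lie outside $\{u_{i+1},\dots,u_s\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Color $G-U$ by minimality, give $u_1$ the color of $w$, and color $u_2,\dots,u_{s-1}$ greedily. If $w$ has color $I$, color $u_s$ with $F$. Otherwise $u_1$ and $w$ lie in different $F$-components, and we give $u_s$ the color not used by its third neighbor. This is an \textit{IF}-coloring of $G$.
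\end{proof}

\begin{lemma}\label{low}
\begin{enumerate}[label=(\alph*)]
\item Every $2$-connected subgraph consisting of low vertices is a cycle.
\item There are no faces $[hv_1v_2v_3v_4v_5]$, $[hv_1a_1a_2a_3]$ and $[v_2v_3b_3b_2b_1]$ such that all three are inner faces, $h$ is a $4$-vertex outside $X$, and all the other named vertices are low.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the vertex set of a counterexample. Some vertex of $U$ has three neighbors in $U$, and some vertex of $U$ has a neighbor outside $U$. Since $G[U]$ is connected, there are adjacent vertices $u_1,u_s$ of these two kinds. Order the connected graph $G[U]-u_1$ by nonincreasing distance from $u_s$, and apply Lemma~\ref{save}.

(b) The walks $v_2v_1a_1a_2a_3$ and $v_3v_4v_5$ leave the cycle $[v_2v_3b_3b_2b_1]$. By (a), they neither return to it nor meet each other. So the twelve named vertices are distinct. The third neighbor of $b_3$ is not one of the eleven low ones, again by (a). It is not $h$, since otherwise $[hv_5v_4v_3v_2b_1b_2b_3]$ is an $8$-cycle. Now apply Lemma~\ref{save} to the order
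\[
v_3,\ v_4,\ v_5,\ h,\ a_3,\ a_2,\ a_1,\ v_1,\ v_2,\ b_1,\ b_2,\ b_3.\qedhere
\]
\end{proof}

A cluster $Q$ is \textbf{thin} at a corner $x$ in the following three cases:
\begin{enumerate}[label=(T\arabic*)]
\item $Q$ is a full cap;
\item $Q$ is a domino, and all its vertices other than $x$ are low;
\item $Q$ is a cap with exactly one high side vertex, and its corners other than $x$ are low.
\end{enumerate}
In (T1), let $W=W(Q,x)$ consist of $x$, the center and the side vertices. In (T2) and (T3), let $W$ consist of $x$ and the low vertices of $Q$. Let $E_Q$ consist of the edges incident with $W\setminus\{x\}$, together with the two edges of $Q$ at $x$.

Suppose that all ends of edges of $E_Q$ outside $W$ are colored. An \textbf{exit} is an edge of $E_Q$ joining an $F$-vertex of $W$ to an $F$-vertex outside $W$. A coloring of $W$ is \textbf{safe} if no edge of $E_Q$ joins two $I$-vertices, and every $F$-component of $G[W]$ is a tree with at most one exit.

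\begin{lemma}\label{thin}
Let $Q$ be thin at $x$, and suppose that every edge from $x$ to $W$ is an edge of $Q$. Then one of the following holds.
\begin{itemize}
\item[$(\alpha)$] In some safe coloring, $x$ has color $F$ and its $F$-component has no exit.
\item[$(\beta)$] There is a safe coloring in which $x$ has color $I$, and one in which $x$ has color $F$.
\end{itemize}
\end{lemma}

\begin{proof}
In (T2) and (T3), write $v'$ for the third neighbor of a corner $v\ne x$. It lies outside $W$, by the hypothesis, Lemma~\ref{low}(a) and the absence of triangles. To color $v$ \emph{oppositely} is to give it the color not used by $v'$.

(T1) Let $y,z$ be the other two corners. If they have the same color, give the side vertices the other color, give the center the color of $y$, and color $x$ with $F$. This gives $(\alpha)$.

Otherwise we obtain $(\beta)$. Say $y$ has color $F$. For $x$ colored $I$, color the side vertices $F$ and the center $I$. For $x$ colored $F$, color the side vertex between $x$ and $y$ with $I$, and the rest of $W$ with $F$.

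(T2) Let the faces be $[xabp]$ and $[aqsb]$. We obtain $(\beta)$. First color $x,b$ with $I$, color $a,p,s$ with $F$, and color $q$ oppositely. The only possible exits are $pp'$ and $ss'$, and they belong to different components. Second, color $a$ with $I$, color $x,b,q$ with $F$, and color $p,s$ oppositely. The $F$-vertices then lie on the path $xpbsq$, and the only possible exit is $qq'$.

(T3) Let $o$ be the center and $a$ the high side vertex, and let the faces be $[oapb]$, $[obyc]$ and $[ocqa]$. By symmetry, $x\in\{y,p\}$. We use two colorings.
\begin{itemize}
\item In the first, $b,c$ have color $I$ and the rest of $W$ has color $F$. It is safe unless $a$ has color $F$ and, for some $v\in\{p,q\}\setminus\{x\}$, the vertex $v'$ has color $F$.
\item The second is used only when $a$ has color $F$. Here $o$ has color $I$, the vertices $b,c$ have color $F$, the corners other than $x$ are colored oppositely, and $x$ has either color. The $F$-vertices lie on the path $pbycq$, and the only possible exits are $pa$ and $qa$. So this coloring is safe whenever $p$ or $q$ has color $I$.
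\end{itemize}
If the first coloring is not safe, the second gives $(\beta)$. If the first is safe, it gives $(\alpha)$ unless $x=p$ and $a$ has color $F$. In that last case, the first coloring and the second with $x$ colored $I$ together give $(\beta)$.
\end{proof}

\begin{lemma}\label{corners}
\begin{enumerate}[label=(\alph*)]
\item No cluster is thin at a low corner.
\item No $4$-vertex $x\notin X$ is a corner both of a full cap and of another cluster that is thin at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $Q$ is thin at a low corner $x$. Case (T2) contradicts Lemma~\ref{low}(a). In the other cases, the third neighbor $x'$ of $x$ lies outside $W$. Color $G-W$ by minimality. If $x'$ has color $I$, use a safe coloring in which $x$ has color $F$. If $x'$ has color $F$, use $(\alpha)$, or use $(\beta)$ with $x$ colored $I$. This colors $G$.

(b) Let $Q$ be the full cap and $Q'$ the other cluster, and let $W,W'$ be the corresponding sets. A low vertex lies in at most one cluster, and the corners of $Q$ are high by (a). Hence $W\setminus\{x\}$ and $W'\setminus\{x\}$ are disjoint, and no edge joins them. Two of the edges at $x$ belong to $Q$, and the other two to $Q'$.

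Color $G-(W\cup W')$ and apply Lemma~\ref{thin} to both clusters. If $(\beta)$ holds for both, use safe colorings in which $x$ has color $I$. Otherwise use safe colorings in which $x$ has color $F$, at least one of them as in $(\alpha)$. Then the $F$-component of $x$ in $G[W\cup W']$ has at most one exit. This colors $G$.
\end{proof}

Give each vertex $v$ of $K$ the charge $d(v)-4$, each face $f$ the charge $|f|-4$, and each cluster the charge $0$. By Euler's formula, the total is $-8$. We redistribute the charge by the following rules.

\begin{enumerate}[label=\textbf{R\arabic*.}]
\item Each large face gives $\frac59$ to each incident vertex, except that $D$ gives nothing to $X$.
\item Each $6$-face gives $\frac13$ to each incident low vertex. Each $5$-face gives an incident low vertex $v$ the amount $\frac16$ for each $6$-face at $v$.
\item Let $e$ be a common edge of a $6$-face $g$ and a $5$-face $f$. If $f$ has no high vertex, or if its only high vertex is an end of $e$, then $g$ gives $\frac16$ to $f$ across $e$.
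\item Each vertex that is in $X$ or has degree at least five gives $\frac16$ to each incident $6$-face.
\item A high side vertex of a cluster $Q$ gives $\frac{10}9$ to $Q$. A high corner $x$ gives $Q$ the amount $\frac79$ if $Q$ is a full cap, $\frac59$ if $Q$ is thin at $x$ by (T2) or (T3), and $\frac13$ otherwise.
\item Finally, each low vertex of a cluster passes its whole charge, positive or negative, to that cluster.
\end{enumerate}

\begin{lemma}\label{final}
Every inner face, every cluster and every vertex outside $X$ ends with nonnegative charge.
\end{lemma}

\begin{proof}
\emph{Faces.} A $4$-face keeps charge $0$. An inner large face keeps $|f|-4-\frac59|f|\ge0$.

A $5$-face with at most three low vertices gives at most $1$. Suppose it has exactly four. By R2 and R3, each of the two edges at its high vertex has net cost $0$, and each other edge costs at most $\frac13$. If it has five low vertices, each edge has net cost at most $\frac16$. So its initial charge $1$ always suffices.

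A $6$-face with $j$ high vertices keeps $j/3$ after R2. Two edges across which it pays under R3 cannot share a low vertex, since $5$-faces are not adjacent. If $j=0$, it pays nothing under R3, by Lemma~\ref{low}(a). If $j=2$, it pays across at most four edges. If $j\ge3$, it can afford all six.

If $j=1$, write the face as $[hv_1\dots v_5]$ with $h$ high. It pays across at most three edges, and it can afford two. If it pays across three, then up to symmetry these include $hv_1$ and $v_2v_3$. By Lemma~\ref{low}(b), $h$ is then in $X$ or has degree at least five, and R4 supplies the missing $\frac16$.

\emph{Vertices.} A low vertex of a cluster ends with $0$ by R6. Any other low vertex lies on at most one $5$-face, so it receives at least $1$ by R1 and R2.

A $4$-vertex that lies in a cluster is incident with at least two large faces, so it receives at least $\frac{10}9$. It gives at most $\frac{10}9$, by Lemma~\ref{corners}(b). Other $4$-vertices give nothing.

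Around a vertex of degree $d\ge5$, group the faces of each cluster with the large face that follows them. The net cost is at most $\frac29$ for a group of two faces, $\frac59$ for a group of three, and $\frac16$ for a $6$-face. So the vertex loses at most $\frac5{27}d\le d-4$.

\emph{Clusters.} Under R6, a center contributes $-1$, a low side vertex $-\frac49$, and a low corner $\frac19$. A single face therefore ends with nonnegative charge. So does a domino with a high side vertex, and so does a cap with at least two high side vertices.

A domino with both side vertices low needs $\frac89$ from its corners, and it has a high corner by Lemma~\ref{low}(a). If there is exactly one, the corners give $\frac59+\frac39$. If there are more, they give at least $\frac69+\frac29$.

A cap with exactly one high side vertex needs $1+\frac89-\frac{10}9=\frac79$ from its corners, and it has a high corner by Lemma~\ref{corners}(a). If there is exactly one, the corners give $\frac59+\frac29$. If there are more, they give at least $\frac69+\frac19$.

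A full cap needs $\frac{21}9$. Its three corners are high by Lemma~\ref{corners}(a), and each gives $\frac79$.
\end{proof}

It remains to show that $D$ and $X$ end with total charge greater than $-8$. Let $v\in X$ have degree $d$. If $d\ge4$, the grouping used above shows that $v$ ends with at least $d-4-\frac5{27}d-\frac59>-\frac43$. If $d=3$, it ends with $-\frac{19}9$ when it is a side vertex, and with at least $-\frac43$ otherwise. If $d=2$, it ends with at least $-\frac{25}9$, and with at least $-\frac{13}6$ when its inner face is not a $4$-face.

If $X=\{r\}$, then $D$ ends with $|D|-4-\frac59(|D|-1)\ge-\frac53$. The total is at least $-\frac{40}9>-8$.

Now let $X=V(C)$, so that $D$ ends with $0$. Write $C=[vawb]$. Suppose that $v$ is a $2$-vertex whose inner face is a $4$-face $[vaub]$. Then $u$ is an interior vertex, and its third neighbor lies inside $[aubw]$, contrary to the choice of $C$. Hence no $2$-vertex of $C$ lies on a $4$-face, and every vertex of $C$ ends with at least $-\frac{13}6$. It also follows that no $2$-vertex of $C$ is adjacent on $C$ to a side vertex of degree three.

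The four vertices of $C$ are not all $2$-vertices, because $K\ne C$. They are not all side vertices of degree three, because a cluster has at most three faces. So one of them is of neither kind, and it ends with at least $-\frac43$. The total is at least $-3\cdot\frac{13}6-\frac43=-\frac{47}6>-8$.

Together with Lemma~\ref{final}, this contradicts the total charge of $-8$, and Theorem~\ref{378} follows. \qed

\section{Final discussion}\label{s5}

The coefficient of $t(X)$ in Theorem~\ref{density} cannot be increased. Take $k$ disjoint marked triangles, and join consecutive ones by $k-1$ disjoint edges. Add a vertex $z$ adjacent to all the remaining $2$-vertices. In a proper $3$-coloring, each triangle would use the color of $z$ on an end of a joining edge. This is impossible, since there are $k$ triangles and only $k-1$ joining edges. So the graph is not near-bipartite.

The whole graph has potential $1$, but every nonempty proper subset $X$ has potential at least $3$. For $z\notin X$ this follows from \eqref{blocks}. For $z\in X$, consider a component of $G[X]-z$. Suppose that it has $u$ vertices in none of its triangles, and sends $\delta$ edges to vertices outside $X$. It contributes $2\delta-u-2$ to $\rho(X)$. This is nonnegative, because $\delta\ge\max\{u,1\}$, and $\delta=1$ forces $u=0$. Thus, if $t(X)$ is replaced by $(1+\varepsilon)t(X)$, the graph satisfies the modified hypothesis as soon as $k\ge2/\varepsilon$. So Theorem~\ref{planar} cannot be improved just by giving more weight to triangles.

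The following questions remain open. A positive answer to the first would settle the question of Erd\H{o}s.

\begin{problem}
Is every planar graph without $4$-, $5$-, $6$-cycles near-bipartite?
\end{problem}

\begin{problem}
Is every triangle-free planar graph in which no two $4$-cycles share an edge near-bipartite?
\end{problem}

Lemma~\ref{thin} is specific to \textit{IF}-coloring. So the proof of Theorem~\ref{378} does not answer the companion question in \cite{LRWW}, whether planar graphs without $3$-, $7$-, $8$-cycles are DP-$3$-colorable.

\end{document}
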